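\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\underline{r}}
\newcommand{\up}{\overline{r}}
\newcommand{\hpi}{\widehat{\pi}}
\renewcommand{\rho}{\varrho}

\title{Injective Subsets of $l_{\infty}(I)$ as Fixed Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Descombes and Pav\'on showed that the injective subsets of $l_\infty(I)$ are the non-empty sets obtained by confining each coordinate between two ordered $1$-Lipschitz functions of the other coordinates. We give a short, self-contained proof, which rests on the observation that these systems of inequalities are fixed point equations for $1$-Lipschitz maps.
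\end{abstract}

\maketitle

\section{Introduction}

A metric space $X$ is \emph{injective} if every $1$-Lipschitz map from a subset of a metric space $Y$ into $X$ has a $1$-Lipschitz extension $Y \to X$. For an arbitrary set $I$, let $l_\infty(I)$ be the space of bounded functions $x \colon I \to \R$ with the supremum norm $\|x\|$, where $l_\infty(\emptyset)=\{0\}$. We write $\hpi_i(x)$ for the restriction of $x$ to $I \setminus \{i\}$.

The purpose of this note is to simplify the proof of the following result.

\begin{Thm}[\cite{DesP}]\label{Thm:Main}
Let $Q \subset l_\infty(I)$ be non-empty. Then $Q$ is injective if and only if
\begin{equation}\label{eq:Q}
Q = \bigl\{ x \in l_\infty(I) : \lo_i(\hpi_i(x)) \le x_i \le \up_i(\hpi_i(x)) \text{ for all } i \in I \bigr\}
\end{equation}
for some $1$-Lipschitz functions $\lo_i \le \up_i$ from $l_\infty(I \setminus \{i\})$ to $\R$, where any number of the inequalities in \eqref{eq:Q} may be omitted.
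\end{Thm}

The case of finite $I$ is due to Descombes \cite{Des}. In \cite{DesP}, the set \eqref{eq:Q} is shown to be injective in three stages: finitely many bounds with Lipschitz constant less than one, finitely many $1$-Lipschitz bounds, and the general case. The passage between the stages relies on Baillon's intersection theorem \cite{Bai} and on a localization to balls by means of externally hyperconvex sets. For the converse, extremal functions from Isbell's injective hull are used to place a cone around each point outside $Q$, and estimates on these cones give $\lo_i \le \up_i$.

None of this is needed below. For one implication we apply the coordinate projections of \cite{Des,DesP} simultaneously instead of successively, which gives a single $1$-Lipschitz map with fixed point set $Q$. For the other, we take a $1$-Lipschitz retraction $\rho$ onto $Q$ and solve the equation $x_i = \rho(x)_i$ for $x_i$; the solutions form an interval, and its endpoints are the bounds. These two steps are the contribution of this note.

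The fixed point theory involved is classical. Lemma~\ref{Lem:Fixed} is a case of the theorem of Sine \cite{Sin} and Soardi \cite{Soa}, and its proof is the minimal invariant set argument going back to Kirk \cite{Kir}. That lemma is applied as in the standard proof that fixed point sets in bounded hyperconvex spaces are hyperconvex, cf.\ \cite{Bai,EspK}, and extending maps point by point through intersections of balls is the method of Aronszajn and Panitchpakdi \cite{AroP}. A related description of hyperconvex additive cones in $\R^n$ as fixed point sets appears in \cite{AkiGV}. We include all arguments, so that the only result we quote is Zorn's lemma.

\section{Preliminaries on Boxes and Fixed Points}

A \emph{box} is a set $[u,v] := \{ x \in l_\infty(I) : u \le x \le v \}$, where $u,v \in l_\infty(I)$ and $u \le v$ coordinatewise. Boxes are non-empty and bounded. Every closed ball $B(x,r)$ is a box, and two balls $B(x,r)$ and $B(x',r')$ meet whenever $\|x-x'\| \le r+r'$. We use the following property.
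\begin{itemize}
\item[$(*)$] A non-empty family of boxes that meet pairwise has a box as its intersection.
\end{itemize}
Indeed, if the boxes $[u^\gamma,v^\gamma]$ meet pairwise, then $u^\beta \le v^\gamma$ for all $\beta,\gamma$. Hence $u := \sup_\gamma u^\gamma$ and $v := \inf_\gamma v^\gamma$ are bounded and satisfy $u \le v$, and the intersection is $[u,v]$.

\begin{Lem}\label{Lem:Fixed}
Every $1$-Lipschitz map $T$ of a box into itself has a fixed point.
\end{Lem}

\begin{proof}
Call a box $K$ in the domain of $T$ \emph{invariant} if $T(K) \subset K$. By $(*)$, the intersection of a chain of invariant boxes is an invariant box, so Zorn's lemma provides a minimal invariant box $K$. Let $2r$ be its diameter and put
\[
Z := \{ z \in K : K \subset B(z,r) \} = K \cap \bigcap_{x \in K} B(x,r).
\]
The boxes on the right meet pairwise, so $Z$ is a box. If $z \in Z$, then
\[
T(K) \subset K \cap B(T(z),r) \subset K.
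\]
The set in the middle is therefore an invariant box. By minimality it equals $K$, which means that $T(z) \in Z$. Thus $Z$ is invariant, and minimality gives $Z=K$. It follows that $2r \le r$, so $K$ is a single point, and this point is fixed.
\end{proof}

\section{The Characterization}

As in \cite{DesP}, we record an omitted inequality by setting $\lo_i \equiv -\infty$ or $\up_i \equiv \infty$. Theorem~\ref{Thm:Main} consists of the next two propositions.

\begin{Prop}\label{Prop:Sufficient}
Every non-empty set $Q$ of the form \eqref{eq:Q} is injective.
\end{Prop}

\begin{proof}
For $x \in l_\infty(I)$ and $i \in I$, set
\[
T(x)_i := \min \bigl\{ \max \{ x_i, \lo_i(\hpi_i(x)) \}, \up_i(\hpi_i(x)) \bigr\}.
\]
This is a real-valued $1$-Lipschitz function of $x$. Since $\lo_i \le \up_i$, it equals $x_i$ exactly when $\lo_i(\hpi_i(x)) \le x_i \le \up_i(\hpi_i(x))$. Taking any $q \in Q$, we get $|T(x)_i - q_i| \le \|x-q\|$ for all $i$, so $T(x)$ is bounded. Hence $T$ is a $1$-Lipschitz map of $l_\infty(I)$ into itself whose fixed point set is $Q$.

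Now let $(Y,d)$ be a metric space, $A \subset Y$, and $f \colon A \to Q$ a $1$-Lipschitz map. We may assume that $A \ne \emptyset$ and, by Zorn's lemma, that $f$ has no proper $1$-Lipschitz extension with values in $Q$. Suppose that there is a point $b \in Y \setminus A$. Since $\|f(a)-f(a')\| \le d(a,b)+d(a',b)$ for all $a,a' \in A$, the set
\[
K := \bigcap_{a \in A} B\bigl(f(a),d(a,b)\bigr)
\]
is a box by $(*)$. The map $T$ fixes the center of each of these balls, so it maps each of them, and hence $K$, into itself. Lemma~\ref{Lem:Fixed} yields a point $z \in K \cap Q$, and $f(b) := z$ defines a proper $1$-Lipschitz extension of $f$. This contradiction shows that $A=Y$.
\end{proof}

\begin{Prop}\label{Prop:Necessary}
Every non-empty injective set $Q \subset l_\infty(I)$ is of the form \eqref{eq:Q}.
\end{Prop}

\begin{proof}
Extend the identity of $Q$ to a $1$-Lipschitz map $\rho \colon l_\infty(I) \to Q$. Then $x \in Q$ if and only if $\rho(x)=x$. Fix $i \in I$, write points as $x=(y,t)$ with $y = \hpi_i(x)$ and $t = x_i$, and put
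\[
h(y,t) := t - \rho(y,t)_i .
\]
If $t'-t \ge \|y'-y\|$, then $(y,t)$ and $(y',t')$ are at distance $t'-t$, and so $\rho(y',t')_i - \rho(y,t)_i \le t'-t$. In other words,
\begin{equation}\label{eq:Monotone}
h(y,t) \le h(y',t') \quad \text{whenever } t'-t \ge \|y'-y\|.
\end{equation}
Define
\begin{align*}
U(y) &:= \{ t \in \R : h(y,t) \ge 0 \}, & \lo_i(y) &:= \inf U(y), \\
L(y) &:= \{ t \in \R : h(y,t) \le 0 \}, & \up_i(y) &:= \sup L(y).
\end{align*}
By \eqref{eq:Monotone}, for all $y,y'$ we have
\[
U(y) + \|y-y'\| \subset U(y'), \qquad L(y) - \|y-y'\| \subset L(y').
\]
As $h$ vanishes on $Q \ne \emptyset$, these inclusions show that none of the sets $U(y)$, $L(y)$ is empty. They also give $\lo_i(y') \le \lo_i(y) + \|y-y'\|$ and $\up_i(y') \ge \up_i(y) - \|y-y'\|$. Hence $\lo_i$ is either identically $-\infty$ or real-valued and $1$-Lipschitz, and the same holds for $\up_i$ with $\infty$ in place of $-\infty$.

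The function $h(y,\cdot)$ is continuous, and non-decreasing by \eqref{eq:Monotone}, so
\[
U(y) = \{ t \in \R : t \ge \lo_i(y) \}, \qquad L(y) = \{ t \in \R : t \le \up_i(y) \}.
\]
These two sets cover $\R$, whence $\lo_i(y) \le \up_i(y)$. Their intersection is the zero set of $h(y,\cdot)$, so that $\rho(x)_i = x_i$ if and only if $\lo_i(\hpi_i(x)) \le x_i \le \up_i(\hpi_i(x))$. Imposing this for every $i \in I$ gives \eqref{eq:Q}.
\end{proof}

\begin{Rem}
The last proof uses only that $Q$ is the non-empty fixed point set of a $1$-Lipschitz map of $l_\infty(I)$ into itself. This property is thus equivalent to each of the two conditions in Theorem~\ref{Thm:Main}.
\end{Rem}

\section{Examples}

The proof of Proposition~\ref{Prop:Necessary} turns any $1$-Lipschitz retraction into explicit bounds, and different retractions may give different systems. In both examples, $|I| \ge 2$ and $Q$ is the line of constant functions.

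\begin{Expl}
Let $\rho(x)$ be the constant function with value $\sup x$. Then $h(y,t) = \min\{0,t-\sup y\}$, so $\lo_i(y) = \sup y$ and $\up_i \equiv \infty$. All upper bounds are omitted, and $Q$ is described by the inequalities $x_i \ge \sup_{j \ne i} x_j$.
\end{Expl}

\begin{Expl}
Let $\rho(x)$ be the constant function with value $\frac12(\sup x + \inf x)$. Now $h(y,\cdot)$ is strictly increasing, and $\lo_i(y) = \up_i(y) = \frac12(\sup y + \inf y)$. The same line is thus described by requiring each coordinate to be the midrange of the others.
\end{Expl}

\end{document}
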